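\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\HH}{\mathscr{H}_X}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[The critical Moser--Trudinger inequality]{The critical Moser--Trudinger inequality for twisted and conical K\"ahler--Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
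We prove the Moser--Trudinger inequality for twisted K\"ahler--Ricci solitons on a Fano manifold with the best possible coefficient. This is done for every nonzero vector field, and for the zero vector field when the stability threshold is less than $(n+1)/n$. Conical twisting is allowed. We also show that the inequality at the critical exponent is false in general: it fails for a K\"ahler--Einstein log del Pezzo pair and for a smooth polarized surface, and no sublinear correction restores it.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Let $M$ be a Fano manifold of dimension $n$, let $X$ be a holomorphic vector field on $M$, and let $\omega_0\in2\pi c_1(M)$ be a K\"ahler metric with $L_{\operatorname{Im}X}\omega_0=0$. We call an object \emph{invariant} if it is preserved by the flow of $\operatorname{Im}X$, and write $\HH$ for the space of invariant K\"ahler potentials. Given an invariant semipositive form $\eta\in(1-\beta)[\omega_0]$, a twisted K\"ahler--Ricci soliton is an invariant solution $\omega\in[\omega_0]$ of
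\begin{equation}\label{eq:soliton}
\Ric(\omega)=\beta\omega+\eta+L_X\omega .
\end{equation}
Building on Tian \cite{T97}, Cao--Tian--Zhu \cite{CTZ} and Phong--Song--Sturm--Weinkove \cite{PSSW}, Jin--Liu--Zhang \cite[Theorem 1.1]{JLZ} proved that, for $\eta$ positive at some point, \eqref{eq:soliton} is solvable exactly when the twisted $K$-energy $\widetilde\mu_{\omega_0,\eta}$ is proper, and that in this case
\begin{equation}\label{eq:JLZ}
\widetilde\mu_{\omega_0,\eta}\geq C_1\widetilde J-C_2\quad\text{on }\HH
\end{equation}
for some $C_1>0$. For $0<\beta<1$ this happens exactly when $\beta<R(X)$, where $R(X)$ is the supremum of those $t$ for which $\Ric(\omega)-L_X\omega\geq t\omega$ has an invariant solution in $[\omega_0]$. The modified Aubin functionals $\widetilde J$ and $\widetilde I-\widetilde J$ are comparable \cite{CTZ}. In this paper we ask whether \eqref{eq:JLZ} holds with the best coefficient of $\widetilde I-\widetilde J$.

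We work in a setting that also covers cone singularities. Let $L$ be an ample line bundle on $M$, let $\omega_0\in 2\pi c_1(L)$ be invariant, and put $dd^c=\sqrt{-1}\partial\bar\partial$ and $V=\int_M\omega_0^n$. Define $\theta_X$ by $i_X\omega_0=\sqrt{-1}\bar\partial\theta_X$ and $\int_Me^{\theta_X}\omega_0^n=V$. Set
\[
\MA_X(\varphi)=V^{-1}e^{\theta_X+X(\varphi)}\omega_\varphi^n,\qquad E_X(\varphi)=\int_0^1\!\!\int_M\varphi\,\MA_X(r\varphi)\,dr .
\]
These are a probability measure and its primitive, and $(\widetilde I-\widetilde J)(\varphi)=E_X(\varphi)-\int\varphi\,\MA_X(\varphi)$. For the unweighted objects we drop the subscript $X$ and the tildes.

\begin{defn}
Let $\beta>0$, and let $\eta$ be an invariant closed positive current in $2\pi(c_1(M)-\beta c_1(L))$. Write $\Ric(\omega_0)-\beta\omega_0-\eta=dd^ch$. We call $\eta$ \emph{admissible} if $e^h$ is integrable and
\[
-h=\sum_kc_k\log\sum_j|f_{kj}|^2+O(1),
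\]
where the sums are finite, $c_k>0$, and for each $k$ the $f_{kj}$ are holomorphic sections of a Hermitian line bundle. We normalize $h$ so that $\nu_\eta=V^{-1}e^h\omega_0^n$ is a probability measure.
\end{defn}

Smooth semipositive forms, klt divisors and their sums are admissible whenever they are invariant. With $\Ent(\rho|\nu)=\int\log(d\rho/d\nu)\,d\rho$, put
\begin{gather*}
\MM_t(\varphi)=\Ent(\MA_X(\varphi)|\nu_\eta)-t(\widetilde I-\widetilde J)(\varphi),\qquad
Z_t(\varphi)=\int_Me^{-t(\varphi-E_X(\varphi))}d\nu_\eta,\\
K(t)=\sup_{\HH}\log Z_t,\qquad \delta=\sup\{t>0:K(t)<\infty\}.
\end{gather*}
The twisted $K$-energy is $\widetilde\mu_{\omega_0,\eta}=\MM_\beta-\MM_\beta(0)$, and the twisted Ding functional is $-\beta^{-1}\log Z_\beta$. When $L=-K_M$ and $\eta$ is smooth, $\delta$ does not depend on $\beta$ or $\eta$, and we denote it by $\delta_X$.

The critical exponent $\delta$ is well understood. For $X=0$, K. Zhang \cite{Z1} proved that it is the stability threshold of Fujita--Odaka and Blum--Jonsson \cite{FO,BJ}. In particular $\delta_0=\delta(M)$, and $R(0)=\min\{\delta(M),1\}$ by \cite{BBJ,CRZ}. Darvas--Zhang \cite{DZ} have extended this to big classes on klt pairs, and weighted versions are treated in \cite{RTZ,HL,Z1}. These results give the inequality with any coefficient \emph{smaller} than $\delta-\beta$, and do not address the endpoint. For $X=0$, Song--Wang \cite{SW} asked whether the Ding functional is bounded below at $\beta=R(0)$, and proved this for toric manifolds. Our first theorem reaches the endpoint.

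\begin{thm}\label{thm:A}
Let $L=-K_M$. Assume that $X\neq0$, or that $X=0$ and $\delta(M)<\frac{n+1}{n}$. Let $0<\beta\leq1$, and let $\eta\in(1-\beta)[\omega_0]$ be a smooth invariant semipositive form. Then there is a constant $C$ such that, for all $\varphi\in\HH$,
\begin{equation}\label{eq:sharp}
\widetilde\mu_{\omega_0,\eta}(\varphi)\geq(\delta_X-\beta)(\widetilde I-\widetilde J)(\varphi)-C,\qquad
\int_Me^{-\delta_X(\varphi-E_X(\varphi))}\omega_0^n\leq C .
\end{equation}
Neither inequality holds with a larger number in place of $\delta_X$. If $X\neq0$, then $\delta_X=R(X)$.
\end{thm}

\begin{cor}\label{cor:A}
Let $L=-K_M$, let $X$ be arbitrary, and let $\beta,\eta$ be as above. The following are equivalent:
\begin{enumerate}
\item $\beta\leq R(X)$;
\item the twisted $K$-energy is bounded below on $\HH$;
\item the twisted Ding functional is bounded below on $\HH$.
\end{enumerate}
\end{cor}

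Theorem \ref{thm:A} comes from the following result, which applies equally to the log functionals of conical solitons. Put $\lambda=\min_Me^{\theta_X}\in(0,1]$.

\begin{thm}\label{thm:B}
Let $M$ be Fano, $L$ ample and $\eta$ admissible. If
\begin{equation}\label{eq:range}
\Big(1-\frac{\lambda}{n+1}\Big)\delta<\beta ,
\end{equation}
then $K(\delta)<\infty$ and $\widetilde\mu_{\omega_0,\eta}\geq(\delta-\beta)(\widetilde I-\widetilde J)-C$ on $\HH$.
\end{thm}

Condition \eqref{eq:range} holds whenever $\delta\leq\beta$. For $X=0$ it reads $\delta<\frac{n+1}n\beta$.

\begin{rem}
For $X=0$ and $\beta=1$, Corollary \ref{cor:A} is a theorem of C. Li \cite{Li}. For $X=0$ and $\beta<1$, it can also be derived from the optimal destabilization theorems of \cite{BLZ,LXZ} together with a logarithmic version of Li's theorem. For $X\neq0$ and $\beta=1$, L. Zhang \cite{ZL} obtained the lower bound for manifolds that degenerate smoothly to a soliton. Our proof uses no degeneration. It also covers the range $1<\delta(M)<\frac{n+1}n$, where the twisting form at the critical exponent is negative and geodesic convexity is not available.
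\end{rem}

One would like to remove \eqref{eq:range}, and more generally to have $K(\delta)<\infty$ on every polarized manifold. Both statements are false. In part (2) below, $\nu_\eta$ is replaced by a smooth probability volume form.

\begin{thm}\label{thm:C}
Let $X=0$, and let $\varrho:[0,\infty)\to[0,\infty)$ be continuous with $\varrho(x)/x\to0$ as $x\to\infty$. In each of the following two classes there is an example for which
\[
\inf_\varphi\big\{\MM_\delta(\varphi)+\varrho\big((I-J)(\varphi)\big)\big\}=-\infty ,
\]
and hence $K(\delta)=\infty$.
\begin{enumerate}
\item $M=\PP^1\times\PP^1$, $L=\mathcal O(4,3)$, $\beta=\frac1{24}$ and $\eta=2\pi[\Delta]$, where $\Delta=\frac78C+\frac1{24}B$ is klt and $C$, $B$ are smooth curves of bidegrees $(2,2)$, $(2,3)$. Here $\delta=264/(1491+\sqrt5)$.
\item $M$ is a smooth rational surface and $L$ is an ample line bundle.
\end{enumerate}
\end{thm}

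\begin{rem}
In (1) we have $\delta/\beta\approx4.24$. So the log del Pezzo pair $(M,\Delta)$ is K\"ahler--Einstein and its $K$-energy is proper, but the best coefficient is not attained. The proof also shows that $\delta$ is not a constructible function in families of log Fano pairs, although $\min\{\delta/\beta,1\}$ is \cite{BLX}.
\end{rem}

\begin{rem}
One case of the original question is not settled here. We do not know whether \eqref{eq:sharp} holds for a Fano manifold with $X=0$ and $\delta(M)\geq\frac{n+1}n$. Nor do we know whether the constant in \eqref{eq:range} is optimal.
\end{rem}

The reduction to a Bergman space by a partial $C^0$ estimate goes back to Tian \cite{T15}. The logarithmic behaviour of the unweighted functionals on such a space is due to Tian and Paul; see \cite{Pa,BHJ}. The passage to an auxiliary metric of positive Ricci curvature is in the spirit of \cite{Z2}. The gain $\frac1{n+1}$ is an analytic counterpart of the use in \cite{BLZ,LXZ} of basis divisors compatible with a general divisor. Theorem \ref{thm:C} relies on volumes that jump on a dense set of parameters, a phenomenon found by Lesieutre \cite{Le} and Pan--Shen \cite{PS}.

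Section \ref{sec:2} collects facts about the functionals. In Section \ref{sec:3} we show that $K(t)$ is computed, up to a uniform error, on one Bergman space. In Section \ref{sec:4} we study the weighted functionals on that space and prove Theorems \ref{thm:A} and \ref{thm:B}. The counterexamples are in Section \ref{sec:5}.

\section{Twisted functionals and entropy}\label{sec:2}

We use standard pluripotential theory as in \cite{GZ}. By \cite{BK}, if $\alpha$ is a K\"ahler form, every $\alpha$-psh function is a decreasing limit of smooth strictly $\alpha$-psh functions. For invariant data the approximations can be made invariant, by averaging over the compact torus generated by $\operatorname{Im}X$.

Let $\Lambda=\max e^{\theta_X}$. The extrema of $\theta_X+X(\varphi)$ occur at zeros of $X$, where $X(\varphi)=0$. Hence, as in \cite{Zhu},
\begin{equation}\label{eq:weight}
\lambda\MA(\varphi)\leq\MA_X(\varphi)\leq\Lambda\MA(\varphi),\qquad|X(\varphi)|\leq\log(\Lambda/\lambda)\qquad(\varphi\in\HH).
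\end{equation}
Integrating along segments gives
\begin{equation}\label{eq:mono}
\lambda\big(E(u)-E(v)\big)\leq E_X(u)-E_X(v)\leq\Lambda\big(E(u)-E(v)\big)\qquad\text{if }u\geq v .
\end{equation}
By uniform approximation, $E_X$, the inequality \eqref{eq:mono} and the bound $\log Z_t\leq K(t)$ extend to continuous invariant $\omega_0$-psh functions.

For $\varphi,\psi\in\HH$ put $\varphi_r=\varphi+r(\psi-\varphi)$ and
\begin{align*}
Q_X(\psi,\varphi)&=E_X(\psi)-E_X(\varphi)-\int_M(\psi-\varphi)\MA_X(\psi)\\
&=\int_0^1r\int_M|\partial(\psi-\varphi)|^2_{\omega_{\varphi_r}}\MA_X(\varphi_r)\,dr .
\end{align*}
The second expression follows by integration by parts. Thus
\begin{equation}\label{eq:Q}
Q_X\geq\lambda Q\geq0,\qquad Q_X(\psi,0)=(\widetilde I-\widetilde J)(\psi).
\end{equation}
In particular $\MM_t$ is nonincreasing in $t$. By Jensen's inequality $K(t)/t$ is nondecreasing. We have $\delta>0$, because Tian's $\alpha$-invariant is positive and $e^h\in L^p$ for some $p>1$.

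Define the probability measure $\nu_{t,\varphi}=Z_t(\varphi)^{-1}e^{-t(\varphi-E_X(\varphi))}\nu_\eta$. Part (2) of the next lemma is Berman's duality \cite{Be}.

\begin{lem}\label{lem:dual}
{\rm(1)} For $\varphi,\psi\in\HH$ and $t>0$,
\begin{equation}\label{eq:identity}
\MM_t(\psi)=\Ent(\MA_X(\psi)|\nu_{t,\varphi})-tQ_X(\psi,\varphi)-\log Z_t(\varphi).
\end{equation}
In particular $\MM_t\geq-K(t)$.

{\rm(2)} If $X=0$, then $\inf\MM_t=-K(t)$.
\end{lem}

\begin{proof}
The identity follows by expanding the definitions. Taking $\varphi=\psi$ gives the inequality. For (2), fix $\varphi$. Since $h$ is an increasing limit of smooth functions, there are smooth probability volume forms $\rho_j\leq(1+\frac1j)\nu_{t,\varphi}$. Solve $\MA(\psi_j)=\rho_j$ by Yau's theorem. Then \eqref{eq:identity} gives $\MM_t(\psi_j)\leq\frac1j-\log Z_t(\varphi)$.
\end{proof}

\begin{lem}\label{lem:ent}
If $\rho_1\leq A\rho_2$ are probability measures, then
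\[
\Ent(\rho_1|\nu)\leq A\big(\Ent(\rho_2|\nu)+\log A+1\big)
\]
for every probability measure $\nu$.
\end{lem}

\begin{proof}
The densities satisfy $f_1\log f_1\leq Af_2\log^+(Af_2)\leq A(f_2\log f_2+f_2\log A+1)$.
\end{proof}

\section{Reduction to a Bergman space}\label{sec:3}

Fix a Hermitian metric $h_0$ on $L$ with curvature $\omega_0$. The field $\operatorname{Im}X$ lifts to $(L,h_0)$ and generates a compact torus $T$ there. For $mL$ very ample, let $\BB_m\subset\HH$ be the set of potentials $\frac1m\log\sum|s_i|^2_{h_0^m}$, where $\{s_i\}$ is a basis of $H^0(M,mL)$ consisting of weight vectors of $T$. This section is devoted to the following estimate.

\begin{prop}\label{prop:red}
Let $0<t_0\leq t_1$ with $(1-\frac\lambda{n+1})t_1<\beta$. There are $m$ and $C$, depending only on $M,L,X,\beta,t_0,t_1$, with the following property. If $\eta$ is admissible, $t\in[t_0,t_1]$ and $K(t)<\infty$, then some $\phi\in\BB_m$ satisfies
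\[
\MM_t(\phi)\leq-K(t)+C .
\]
\end{prop}

We need two lemmas. The first is a consequence of the partial $C^0$ estimate of Liu--Sz\'ekelyhidi.

\begin{lem}\label{lem:pc0}
For each $s>0$ there are $m$ and $C$ such that, for every $\psi\in\HH$ with $\Ric(\omega_\psi)\geq s\omega_\psi$, some $\phi\in\BB_m$ satisfies $\omega_\phi\leq C\omega_\psi$.
\end{lem}

\begin{proof}
The volume of $\omega_\psi$ is fixed, and its diameter and Sobolev constant are uniformly bounded. Theorem 1.2 of \cite{LS} states that on polarized K\"ahler manifolds with $\Ric>-\omega$, volume bounded below and diameter bounded above, the Bergman kernel of a fixed power of the polarization has a uniform positive lower bound.

The Bochner formula and Moser iteration bound $|\sigma|$ and $|\nabla\sigma|$ by $C_m\|\sigma\|_{L^2}$ for $\sigma\in H^0(M,mL)$. This is the argument of \cite[Proposition 2.1]{DS}, which needs only the lower Ricci bound and the Sobolev inequality. Taking powers of sections, we may therefore assume that the lower bound on the Bergman kernel holds at a level $m$ with $mL$ very ample.

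The $L^2$ product defined by $\psi$ is $T$-invariant, so it has an orthonormal basis $\{s_i\}$ of weight vectors. The corresponding $\phi\in\BB_m$ satisfies
\[
m\omega_\phi\leq\frac{\sum|\nabla s_i|^2}{\sum|s_i|^2}\,\omega_\psi\leq C\omega_\psi. \qedhere
\]
\end{proof}

The second lemma replaces a potential by a minorant whose Hessian has a better lower bound, at bounded cost in the integral.

\begin{lem}\label{lem:env}
Let $\tau\in(0,\frac\lambda{n+1})$ be rational and let $t\in[t_0,t_1]$. Let $\varphi\in\HH$ satisfy $E_X(\varphi)=0$, and let $\chi$ be the largest $(1-\tau)\omega_0$-psh function with $\chi\leq\varphi$. Then
\[
\int_Me^{-t\chi}d\nu_\eta\leq Ce^{K(t)},\qquad C=C(n,\lambda,\tau,t_0,t_1).
\]
\end{lem}

\begin{proof}
Put $a_N=\frac1N\sum_{k=1}^{N-1}(1-\frac kN)^n$, which tends to $\frac1{n+1}$. Choose $N$ so that $\lambda a_N>\tau$ and $N\tau$ is an integer less than $N-1$.

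For $0\leq k<N$, let $P_k$ be the largest $(1-\frac kN)\omega_0$-psh function below $\varphi$. It is continuous and invariant, and the measure $V^{-1}((1-\frac kN)\omega_0+dd^cP_k)^n$ has mass $(1-\frac kN)^n$ and is carried by $D_k=\{P_k=\varphi\}$. We have $P_0=\varphi$ and $P_{N\tau}=\chi$. For each $x$, the sequence $P_k(x)$ is concave and nonincreasing in $k$.

Fix $p\geq0$, and consider the continuous invariant $\omega_0$-psh functions
\[
v_k=\max_{j\leq k}\Big(P_j+\frac{pj}N\Big),\qquad u_p=v_{N-1}.
\]
On $D_k$ we have $P_j=\varphi$ for all $j\leq k$. Hence $v_k=P_k+\frac{pk}N$ and $v_k-v_{k-1}=\frac pN$ there. Since $v_k\geq P_k+\frac{pk}N$ everywhere, Demailly's inequality for the Monge--Amp\`ere measure of a maximum gives
\[
\MA(v_k)(D_k)\geq\MA(P_k)(D_k)\geq\Big(1-\frac kN\Big)^n .
\]
By concavity of $E$,
\[
E(v_k)-E(v_{k-1})\geq\int_M(v_k-v_{k-1})\MA(v_k)\geq\frac pN\Big(1-\frac kN\Big)^n .
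\]
Summing over $k$ and using \eqref{eq:mono}, we get $E_X(u_p)\geq\lambda a_Np$.

Given $x$, concavity and monotonicity in $k$ provide a $p\geq0$ with $u_p(x)=\chi(x)+p\tau$. For $q=\lfloor p\rfloor$ this gives $u_q(x)\leq\chi(x)+q\tau+1$. Therefore
\[
\int_Me^{-t\chi}d\nu_\eta\leq e^t\sum_{q=0}^\infty e^{tq\tau}\int_Me^{-tu_q}d\nu_\eta\leq e^{t+K(t)}\sum_{q=0}^\infty e^{-tq(\lambda a_N-\tau)} . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
All constants below depend only on the data listed in the statement. For a measure $\nu=e^f\omega_0^n$ we write $\Ric(\nu)=\Ric(\omega_0)-dd^cf$, so that $\Ric(\nu_\eta)\geq\beta\omega_0$.

Choose $\varphi\in\HH$ with $E_X(\varphi)=0$ and $\log Z_t(\varphi)\geq K(t)-1$, and put $\nu_1=\nu_{t,\varphi}$. By Lemma \ref{lem:dual}, every $\psi\in\HH$ satisfies
\begin{align}
tQ_X(\psi,\varphi)&\leq\Ent(\MA_X(\psi)|\nu_1)+1,\label{eq:a}\\
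\MM_t(\psi)&\leq\Ent(\MA_X(\psi)|\nu_1)-K(t)+1.\label{eq:b}
\end{align}
So it suffices to find $\phi\in\BB_m$ with $\Ent(\MA_X(\phi)|\nu_1)\leq C$.

\smallskip
\textbf{Step 1: a positively curved volume form.}
Fix a rational $\tau\in(0,\frac\lambda{n+1})$ with $c:=\beta-(1-\tau)t_1>0$. Let $\chi$ be given by Lemma \ref{lem:env}, and let $\nu_2$ be the probability measure proportional to $e^{-t\chi}\nu_\eta$. Since $\chi\leq\varphi$, that lemma and the choice of $\varphi$ give $\nu_1\leq C_1\nu_2$. Moreover
\[
\Ric(\nu_1)\geq t\omega_\varphi-t_1\omega_0,\qquad\Ric(\nu_2)\geq c\,\omega_0 .
\]
Put $\varepsilon=c/(c+t_1)$ and $\nu_3=\nu_1^\varepsilon\nu_2^{1-\varepsilon}/Z$, where $Z=\int\nu_1^\varepsilon\nu_2^{1-\varepsilon}\geq C_1^{-1}$. Then $\Ric(\nu_3)\geq\varepsilon t_0\omega_\varphi$. For every smooth probability volume form $\rho$,
\[
\Ent(\rho|\nu_3)=\varepsilon\Ent(\rho|\nu_1)+(1-\varepsilon)\Ent(\rho|\nu_2)+\log Z\geq\varepsilon\Ent(\rho|\nu_1)-\log C_1 .
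\]

Since $M$ is Fano, we can fix $s_0\in(0,\varepsilon t_0]$ with $c_1(M)-s_0c_1(L)>0$. Choose an invariant smooth volume form $dV$ such that $\alpha=\Ric(dV)-s_0\omega_\varphi$ is K\"ahler. Then $\nu_3=e^{-\Psi}dV$ with $\Psi$ invariant and $\alpha$-psh. Approximating $\Psi$ from above and normalizing, we obtain a smooth invariant probability volume form $\nu\leq2\nu_3$ with $\Ric(\nu)\geq s_0\omega_\varphi$. It satisfies
\begin{equation}\label{eq:c}
\varepsilon\Ent(\rho|\nu_1)\leq\Ent(\rho|\nu)+\log(2C_1).
\end{equation}
Combining \eqref{eq:Q}, \eqref{eq:a}, \eqref{eq:c}, \eqref{eq:weight} and Lemma \ref{lem:ent}, we arrive at the \emph{unweighted} inequality
\begin{equation}\label{eq:d}
Q(\psi,\varphi)\leq C_2\big(\Ent(\MA(\psi)|\nu)+1\big)\qquad(\psi\in\HH).
\end{equation}

\smallskip
\textbf{Step 2: a metric of positive Ricci curvature.}
Let $s=\min\{s_0/2,1/(2C_2)\}$, and consider Aubin's continuity path
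\begin{equation}\label{eq:aubin}
\MA(\psi_r)=e^{-r(\psi_r-\varphi)}\nu,\qquad0\leq r\leq s .
\end{equation}
Its solutions satisfy $\Ric(\omega_{\psi_r})=r\omega_{\psi_r}+\Ric(\nu)-r\omega_\varphi>r\omega_{\psi_r}$. By the classical theory \cite{BM,T97}, Yau's solution at $r=0$ extends to a smooth path, which continues as long as $Q(\psi_r,\varphi)$ stays bounded. The path is invariant, by uniqueness in the implicit function theorem.

The potential $\psi_r$ is a critical point of $N_r=\Ent(\MA(\cdot)|\nu)-rQ(\cdot,\varphi)$. Hence $\frac d{dr}N_r(\psi_r)=-Q(\psi_r,\varphi)\leq0$, while $N_0(\psi_0)=0$. Writing $H_r=\Ent(\MA(\psi_r)|\nu)$ and using \eqref{eq:d}, we get
\[
H_r\leq rQ(\psi_r,\varphi)\leq\tfrac12(H_r+1).
\]
Thus $H_r\leq1$ and $Q(\psi_r,\varphi)\leq2C_2$, and the path reaches $r=s$.

\smallskip
\textbf{Step 3: the Bergman metric.}
Lemma \ref{lem:pc0}, applied to $\psi_s$, gives $\phi\in\BB_m$ with $\MA_X(\phi)\leq C\MA(\psi_s)$. Since $H_s\leq1$, Lemma \ref{lem:ent} bounds $\Ent(\MA_X(\phi)|\nu)$. Then \eqref{eq:c} bounds $\Ent(\MA_X(\phi)|\nu_1)$, as required.
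\end{proof}

\section{The inequality at the critical exponent}\label{sec:4}

Fix $m$ with $mL$ very ample, and a basis $\{e_i\}$ of $H^0(M,mL)$ consisting of weight vectors. Let $G$ be the centralizer of $T$ in $GL(H^0(M,mL))$; it is a product of general linear groups. Then $\BB_m$ consists of the functions
\[
\phi_\sigma=\frac1m\log\sum|\sigma e_i|^2_{h_0^m},\qquad\sigma\in G .
\]
We write $\omega_\sigma=\omega_{\phi_\sigma}$.

\begin{defn}
A function $u$ on $G$ is \emph{tame} if some dense Zariski open set $G^\circ\subset G$ has a smooth projective compactification, with simple normal crossing boundary $\sum D_i$, such that $u=\sum b_i\log|s_{D_i}|^2+O(1)$ on $G^\circ$ for some $b_i\in\mathbb R$.
\end{defn}

By resolution of singularities, finitely many tame functions have a common compactification, and $\log\|P(\sigma)\|$ is tame for every nonzero vector-valued polynomial $P$. A continuous tame function is bounded below if and only if all $b_i\leq0$.

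The weight $e^{\theta_X+X(\phi_\sigma)}$ is not algebraic in $\sigma$. We deal with it by the following domination principle.

\begin{lem}\label{lem:dom}
Let $u$ be a function on $G$. If there are tame functions $w,w'$ such that $w+u$ and $w-u$ are psh and $|u|\leq w'$, then $u$ is tame.
\end{lem}

\begin{proof}
Take a common compactification for $w$ and $w'$, with boundary given locally by $z_1\cdots z_k=0$. For large $A$, the functions $w\pm u+A\sum\log|z_i|^2$ are bounded above, so they extend as psh functions. By Siu's decomposition,
\[
w\pm u=\sum b_i^\pm\log|z_i|^2+v_\pm ,
\]
where $v_\pm$ are psh with zero generic Lelong number along each $\{z_i=0\}$. Adding the two equations gives $v_++v_-=\sum c_i\log|z_i|^2+O(1)$, and the condition on Lelong numbers forces $c_i=0$. Both $v_+$ and $v_-$ are locally bounded above and their sum is locally bounded, so each is locally bounded. Hence $u=\frac12\sum(b_i^+-b_i^-)\log|z_i|^2+O(1)$ locally. The coefficients are locally constant along each $D_i$, so $u$ is tame.
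\end{proof}

\begin{prop}\label{prop:tame}
The functions $\Ent(\MA_X(\phi_\sigma)|\nu_\eta)$ and $(\widetilde I-\widetilde J)(\phi_\sigma)$ of $\sigma$ are tame. Consequently, the set of $t$ for which $\MM_t$ is bounded below on $\BB_m$ is closed.
\end{prop}

\begin{proof}
Changing the invariant reference metric, with the measure $\nu_\eta$ held fixed, changes both functions by bounded amounts. So we may assume that $\omega_0=\omega_{\mathrm{id}}$.

\smallskip
\textbf{Step 1: unweighted integrals.}
Let $\Psi=\log\sum_j|f_j(\sigma,x)|^2$, where the $f_j$ are sections of a Hermitian line bundle on $M$ that depend polynomially on $\sigma$ and are not all zero. We claim that $\int_M\Psi\,\omega_\sigma^k\wedge\omega_0^{n-k}$ is tame.

Write the line bundle as a difference of very ample ones. Up to a bounded function, $\Psi=\log(\sum|F_j|^2/\sum|g_l|^2)$, where $F_j(\sigma,\cdot)$ and $g_l$ are sections of the same bundle. This expression is the Gaussian average of $\log|a\cdot F/b\cdot g|^2$ over coefficient vectors $a,b$.

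By Crofton's formula, $\omega_\sigma^k\wedge\omega_0^{n-k}$ is a constant times the Gaussian average over $c=(c_1,\dots,c_n)$ of the counting measure on the finite set
\[
\Sigma(\sigma,c)=\{c_i\cdot\sigma e=0\text{ for }i\leq k,\ \ c_i\cdot e=0\text{ for }i>k\}.
\]
The product of $a\cdot F/b\cdot g$ over $\Sigma(\sigma,c)$ is a nonzero rational function $P_1/P_2$ of $(\sigma,a,b,c)$. On nonzero polynomials $P$ of bounded degree, the Gaussian average of $\log|P|$ equals $\log\|P\|+O(1)$, by continuity and homogeneity. So, on a Zariski open set and up to a bounded term, our integral is a constant multiple of $\log\|P_1(\sigma,\cdot)\|-\log\|P_2(\sigma,\cdot)\|$. This proves the claim.

In particular the functions $W_k(\sigma)=\sum_{j=0}^k\int_M\phi_\sigma\,\omega_\sigma^j\wedge\omega_0^{n-j}$ are tame. Let $\pi:G\times M\to G$ be the projection, and let $\Omega=\omega_0+dd^c\phi\geq0$ on $G\times M$. Telescoping gives
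\[
dd^cW_n=\pi_*\Omega^{n+1},\qquad dd^cW_{n-1}=\pi_*(\omega_0\wedge\Omega^n).
\]

\smallskip
\textbf{Step 2: the weighted energy.}
For a smooth family $\varphi_\zeta\in\HH$ with $\zeta\in\mathbb C$, integration by parts gives
\[
\partial_\zeta\partial_{\bar\zeta}E_X(\varphi_\zeta)=\int_M\big(\varphi_{\zeta\bar\zeta}-|\bar\partial\varphi_\zeta'|^2\big)\MA_X(\varphi_\zeta),\qquad\varphi'_\zeta=\partial_\zeta\varphi .
\]
Equivalently, for any smooth family $\varphi$ in $\HH$ over an open subset of $G$,
\begin{equation}\label{eq:curv}
dd^cE_X(\varphi)=\frac1{(n+1)V}\,\pi_*\big(e^{\theta_X+X(\varphi)}(\omega_0+dd^c\varphi)^{n+1}\big).
\end{equation}
Hence $0\leq dd^cE_X(\phi_\sigma)\leq C\,dd^cW_n$. For large $A$, the tame function $\ell(\sigma)=A\log(2+\|\sigma\|^2)$ satisfies $\phi_\sigma\leq\ell(\sigma)$. Then \eqref{eq:mono} gives $0\leq\ell-E_X(\phi_\sigma)\leq\Lambda(\ell-E(\phi_\sigma))$, and $E(\phi_\sigma)$ is a multiple of $W_n$. By Lemma \ref{lem:dom}, $E_X(\phi_\sigma)$ is tame.

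\smallskip
\textbf{Step 3: weighted integrals.}
Let $\Psi$ be one of the three invariant functions
\[
\phi_\sigma,\qquad\log(\omega_\sigma^n/\omega_0^n)+(n+1)m\phi_\sigma,\qquad-h .
\]
By the Cauchy--Binet formula, the second is, up to a constant, the logarithm of the sum of the squared norms of the Wronskians of the $(n+1)$-tuples from $\{\sigma e_i\}$. So in all three cases $U(\sigma)=\int\Psi\,\MA(\phi_\sigma)$ is tame by Step 1. Also, for large $A$, we have $\Psi\leq\ell$ and $\Theta=A\omega_0+dd^c\Psi\geq0$ on $G\times M$. We show that $U_X(\sigma)=\int\Psi\,\MA_X(\phi_\sigma)$ is tame.

Suppose first that $\Psi$ is smooth. Apply \eqref{eq:curv} to $\phi+\epsilon\Psi$ and differentiate at $\epsilon=0$:
\[
dd^cU_X=\frac1V\,\pi_*\Big(e^{\theta_X+X(\phi)}\Big((\Theta-A\omega_0)\wedge\Omega^n+\frac{X(\Psi)}{n+1}\,\Omega^{n+1}\Big)\Big).
\]
By \eqref{eq:weight}, the weight and $X(\Psi)$ are bounded in terms of $A$. The forms $\Theta\wedge\Omega^n$, $\omega_0\wedge\Omega^n$ and $\Omega^{n+1}$ are positive, and $\pi_*(\Theta\wedge\Omega^n)=V\,dd^cU+A\,dd^cW_{n-1}$. It follows that $w+U_X$ and $w-U_X$ are psh, where
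\[
w=\Lambda U+C(W_{n-1}+W_n)
\]
and $C$ depends only on $A,\lambda,\Lambda,n,V$. For $\Psi=-h$ the same conclusion follows by approximating $-h$ by smooth invariant $A\omega_0$-psh functions. Finally, $0\leq\ell-U_X\leq\Lambda(\ell-U)$. So Lemma \ref{lem:dom} applies, and $U_X$ is tame.

Since $\theta_X+X(\phi_\sigma)$ is bounded, both functions in the statement are, up to bounded terms, linear combinations of $E_X(\phi_\sigma)$ and the three functions $U_X$. So they are tame, and they are clearly continuous. On a common compactification, the coefficients of $\MM_t(\phi_\sigma)$ are affine functions of $t$. Their nonpositivity is a closed condition on $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Proposition \ref{prop:red} with $t_0=\delta/2$ and $t_1=\delta$ to obtain $m$ and $C$. For $t<\delta$, the functional $\MM_t\geq-K(t)$ is bounded below. By Proposition \ref{prop:tame}, $\MM_\delta\geq-C'$ on $\BB_m$ for some $C'$. For each $t\in[\delta/2,\delta)$ there is then a $\phi\in\BB_m$ with
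\[
-C'\leq\MM_\delta(\phi)\leq\MM_t(\phi)\leq-K(t)+C .
\]
So $\log Z_t(\varphi)\leq C+C'$ for all such $t$ and all $\varphi\in\HH$. Letting $t\to\delta$ gives $K(\delta)\leq C+C'$. Finally,
\[
\MM_\beta=\MM_\delta+(\delta-\beta)(\widetilde I-\widetilde J)\geq(\delta-\beta)(\widetilde I-\widetilde J)-K(\delta). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} and Corollary \ref{cor:A}]
Replacing one smooth pair $(\beta,\eta)$ by another changes $\MM_t$ and $\log Z_t$ by bounded amounts. We may therefore define them using $\beta=1$ and $\eta=0$. Let $\delta'$ be the supremum of those $t$ for which $\MM_t$ is bounded below. By Lemma \ref{lem:dual}, $\delta_X\leq\delta'$, with equality if $X=0$.

Suppose that $X\neq0$. Let $F_r$ be the flow of $\operatorname{Re}X$, and write $F_r^*\omega_0=\omega_{\varphi_r}$ with $\varphi_0=0$ and $\dot\varphi_r=\theta_X\circ F_r$. By the cocycle property, the modified $K$-energy $\MM_1(\varphi_r)$ is affine in $r$. On the other hand,
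\[
\frac d{dr}\widetilde J(\varphi_r)=\int_M(\theta_X\circ F_r-\theta_X)\MA_X(0)
\]
vanishes at $r=0$ and is strictly increasing, because $X(\theta_X)=|X|^2$. Hence $(\widetilde I-\widetilde J)(\varphi_r)\to\infty$ as $r\to\pm\infty$. So $\MM_t$ is unbounded below for $t>1$, that is, $\delta'\leq1$.

If $0<t<\delta'$, then $\MM_t$ is proper, so $t\leq R(X)$ by \cite[Corollary 1.2]{JLZ}. If $0<t<R(X)$, then \eqref{eq:soliton} has a solution with $\beta=t$ and some $\eta>0$. The twisted Ding functional is then bounded below by \cite[Theorem 4.2]{JLZ}, so $t\leq\delta_X$. Thus $\delta_X=\delta'=R(X)\leq1$.

Under either hypothesis of Theorem \ref{thm:A}, condition \eqref{eq:range} therefore holds with $\beta=1$, and Theorem \ref{thm:B} gives \eqref{eq:sharp}. Optimality is the equality $\delta_X=\delta'$.

For the corollary, note that $R(X)=\min\{\delta_X,1\}$ in all cases. If $\delta_X>1$, all three conditions hold. If $\delta_X\leq1$, Theorem \ref{thm:A} applies and gives their equivalence.
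\end{proof}

\section{Failure at the critical exponent}\label{sec:5}

In this section $X=0$. Let $Y$ be a smooth projective surface, $\Delta$ a klt divisor and $L$ an ample $\mathbb Q$-divisor. For a prime divisor $G$ over $Y$, let $A_\Delta(G)$ be its log discrepancy, and put $S_L(G)=\frac1{L^2}\int_0^\infty\vol(L-\tau G)\,d\tau$. We use two known results.

First, by \cite{Z1}, the critical exponent for a measure with poles along $\Delta$ is
\begin{equation}\label{eq:delta}
\delta=\inf_G\frac{A_\Delta(G)}{S_L(G)} .
\end{equation}

Second, we use the Abban--Zhuang estimate \cite[Section 3]{AZ}, with the description of Okounkov bodies of surfaces in \cite[Theorem 6.4]{LM}. Let $F$ be a divisor of plt type with different $\Delta_F$, which is either a smooth curve on $Y$ (then $f=\mathrm{id}$) or the exceptional curve of a weighted blow-up $f$. Let $f^*L-\tau F=P(\tau)+N(\tau)$ be the Zariski decomposition. For $q\in F$ put
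\[
S(F;q)=\frac1{L^2}\int\Big((P(\tau)\cdot F)^2+2(P(\tau)\cdot F)\ord_q(N(\tau)|_F)\Big)d\tau ,
\]
where the integral is over the range in which $f^*L-\tau F$ is big. If the centre of $G$ contains a point $x\in f(F)$, then
\begin{equation}\label{eq:AZ}
\frac{A_\Delta(G)}{S_L(G)}\geq\min\Big\{\frac{A_\Delta(F)}{S_L(F)},\ \inf_{q\in F,\,f(q)=x}\frac{1-\ord_q\Delta_F}{S(F;q)}\Big\}.
\end{equation}

\subsection*{The family}
Fix an elliptic curve $C$ and a point $p\in C$. For $z\in\operatorname{Pic}^0(C)$ with $5z\neq0$, the distinct degree two classes $2p+3z$ and $2p-2z$ embed $C$ in $Y=\PP^1\times\PP^1$ as a curve of bidegree $(2,2)$, and
\begin{equation}\label{eq:restr}
\mathcal O(a,b)|_C\sim2(a+b)p+(3a-2b)z .
\end{equation}
Since $H^1(Y,\mathcal O(0,1))=0$, there is a curve $B$ of bidegree $(2,3)$ with $B|_C=10p$. Together with the divisors in $C+|\mathcal O(0,1)|$, it spans a linear system whose only base point is $p$ and which has a member smooth at $p$. So $B$ can be chosen smooth. We let $z$ vary in a small disc $U$ over which these choices are made holomorphically. Put
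\[
\Delta=\tfrac78C+\tfrac1{24}B,\qquad L=\mathcal O(4,3),\qquad\text{so that}\quad-K_Y-\Delta\sim_{\mathbb Q}\tfrac1{24}L,\quad L^2=24 .
\]

Let $\pi:\widetilde Y\to Y$ be the composite of the ten blow-ups over $p$ that separate $B$ from $C$, with exceptional curves $E_1,\dots,E_{10}$. It is a log resolution, and
\begin{equation}\label{eq:crepant}
\pi^*(K_Y+\Delta)=K_{\widetilde Y}+\tfrac78\widetilde C+\tfrac1{24}\widetilde B-\sum_j\tfrac j{12}E_j,\qquad-K_{\widetilde Y}\sim\widetilde C .
\end{equation}
So $(Y,\Delta)$ is klt.

Contracting $E_1,\dots,E_9$ gives $g:\widetilde Y\to\widehat Y$, where $f:\widehat Y\to Y$ is a blow-up with weights $(1,10)$. Its exceptional curve $E$ has $E^2=-\frac1{10}$ and $A_\Delta(E)=\frac{11}6$, and contains a singular point $o$ of type $A_9$. The strict transform $\widehat C=f^*C-10E$ avoids $o$, and satisfies $\widehat C^2=-2$ and $\widehat C\cdot E=1$. The classes orthogonal to $\widehat C$ are
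\[
D(a,b)=f^*\mathcal O(a,b)-2(a+b)E,\qquad\text{with}\quad D(a,b)^2=\tfrac25(3ab-a^2-b^2).
\]
Put $\gamma=\frac{3+\sqrt5}2$, so that $D(\gamma,1)^2=0$.

\begin{lem}\label{lem:nef}
If $z$ is not torsion, $a,b>0$ and $D(a,b)^2\geq0$, then $D(a,b)$ is nef.
\end{lem}

\begin{proof}
Let $\Gamma=f^*\mathcal O(a',b')-kE$ be an irreducible curve other than $\widehat C$, and put $d=\Gamma\cdot\widehat C=2(a'+b')-k\geq0$. By adjunction, its strict transform on $\widetilde Y$ has self-intersection at least $d-2$. We claim that $\Gamma^2+d^2/2\geq0$.

This is clear if $d\geq2$. If $d=1$, then $k$ is odd, so $\Gamma\cdot E=k/10$ is not an integer and $\Gamma$ passes through $o$. The inverse Cartan matrix of $A_9$ has positive entries, and its diagonal entries are at least $\frac9{10}$. Hence $\Gamma^2\geq-1+\frac9{10}$, which suffices. If $d=0$, then $\Gamma$ is disjoint from $\widehat C$, so $(3a'-2b')z=0$ by \eqref{eq:restr}. Thus $\Gamma$ is proportional to $D(2,3)$, whose square is $2$. This proves the claim.

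The effective class $\Gamma'=\Gamma+\frac d2\widehat C$ has square $\Gamma^2+d^2/2\geq0$. By the Hodge index theorem, $D(a,b)\cdot\Gamma=D(a,b)\cdot\Gamma'\geq0$.
\end{proof}

Put $\ell_0=\frac{7-\sqrt5}2$ and define
\[
P(\tau)=\begin{cases}f^*L-\tau E,&0\leq\tau\leq14,\\ D(4-\ell,3-\ell),&\tau=14+\ell,\ \ 0\leq\ell\leq\ell_0 .\end{cases}
\]
In the second range, $f^*L-\tau E=P(\tau)+\frac\ell2\widehat C$. The final class $P(14+\ell_0)$ is a positive multiple of $D(\gamma,1)$. For $z$ not torsion, Lemma \ref{lem:nef} shows that $P(\tau)$ is nef; in the first range it is a convex combination of $f^*L$ and $D(4,3)$. So $P(\tau)$ is the positive part of $f^*L-\tau E$, and $14+\ell_0$ is the pseudoeffective threshold. In the two ranges we have, respectively,
\[
P^2=24-\frac{\tau^2}{10},\quad P\cdot E=\frac\tau{10};\qquad P^2=\frac25(\ell^2-7\ell+11),\quad P\cdot E=\frac{7-2\ell}5 .
\]
Integration gives, for $z$ not torsion,
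\begin{equation}\label{eq:S}
S_L(E)=S_*:=\frac{1491+\sqrt5}{144},\qquad
S(E;q)=\begin{cases}S_0:=\dfrac{343-\sqrt5}{720},&q\notin\widehat C,\\[2mm] S_1:=\dfrac{805+3\sqrt5}{1440},&q\in\widehat C.\end{cases}
\end{equation}
Numerically, $S_*\approx10.370$, $S_0\approx0.473$ and $S_1\approx0.564$.

\begin{lem}\label{lem:jump}
There is a dense set $\mathcal Z\subset U$ of torsion points with the following property. For $z\in\mathcal Z$, we have $\vol(f^*L-\tau E)\geq P(\tau)^2$ on $[0,14+\ell_0]$, with strict inequality on a subinterval of $(14,14+\ell_0)$.
\end{lem}

\begin{proof}
Define $(a_1,b_1)=(4,1)$ and $(a_{j+1},b_{j+1})=(3a_j-b_j,a_j)$. Then $a_j^2-3a_jb_j+b_j^2=5$. Hence $5$ divides $a_j+b_j$, and $a_j>\gamma b_j$. So $D_j=g^*D(a_j,b_j)$ is an integral class on $\widetilde Y$ with $D_j^2=-2$ and $D_j\cdot K_{\widetilde Y}=0$.

The integers $n_j=3a_j-2b_j$ tend to infinity. Therefore the set $\mathcal Z$ of those $z\in U$ with $n_jz=0$ for some $j$ is dense. For such $z$ and $j$, the restriction $D_j|_{\widetilde C}$ is trivial by \eqref{eq:restr}. Also $H^2(D_j-\widetilde C)=H^0(-D_j)^*=0$, so $H^1(D_j)$ surjects onto $H^1(\widetilde C,\mathcal O)=\mathbb C$. Since $\chi(D_j)=0$ and $H^2(D_j)=H^0(K_{\widetilde Y}-D_j)^*=0$, the class $D_j$ is effective. But
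\[
D(a_j,b_j)\cdot D(\gamma,1)=-(a_j-\gamma b_j)/\sqrt5<0 .
\]
So $P(\tau)$ is not nef for $\tau$ near $14+\ell_0$.

For $\tau<14+\ell_0$, the class $P(\tau)$ has positive square and positive degree on $f^*L$, so it is big. By Zariski decomposition, $\vol(P(\tau))\geq P(\tau)^2$, with strict inequality when $P(\tau)$ is not nef. Finally, $\vol(f^*L-\tau E)\geq\vol(P(\tau))$.
\end{proof}

\begin{prop}\label{prop:log}
Let $\delta_*=\frac{11}{6S_*}=\frac{264}{1491+\sqrt5}$. The threshold of $(Y,\Delta,L)$ equals $\delta_*$ if $z$ is not torsion, and is less than $\delta_*$ if $z\in\mathcal Z$.
\end{prop}

\begin{proof}
For $z\in\mathcal Z$, Lemma \ref{lem:jump} gives $S_L(E)>S_*$, which proves the second assertion. Now let $z$ be non-torsion. Then $A_\Delta(E)/S_L(E)=\delta_*<\frac15$. Let $G$ be any divisor over $Y$. There are three cases.

Suppose that the centre of $G$ contains $p$, and apply \eqref{eq:AZ} to $E$. The different has coefficients $\frac9{10}$, $\frac78$ and $\frac1{24}$ at the three distinct points $o$, $E\cap\widehat C$ and $E\cap\widehat B$, and vanishes elsewhere. The numbers $\frac1{10S_0}$, $\frac1{8S_1}$ and $\frac{23}{24S_0}$ all exceed $\frac15$. So $A_\Delta(G)/S_L(G)\geq\delta_*$.

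Suppose that the centre is a point $q\in C\setminus\{p\}$, and apply \eqref{eq:AZ} to $C$. Here $q\notin B$, and
\[
S_L(C)=\frac1{24}\int_0^{3/2}2(4-2\tau)(3-2\tau)\,d\tau=\frac9{16},\qquad S(C;q)=\frac1{24}\int_0^{3/2}(14-8\tau)^2d\tau=\frac{19}4 .
\]
So $A_\Delta(G)/S_L(G)\geq\min\{\frac29,\frac4{19}\}>\frac15$.

In the remaining case the centre is not contained in $C$. Since $B$ is smooth, $A_\Delta(G)\geq\frac{23}{24}A_Y(G)$. The threshold of the toric surface $(Y,L)$ is $\frac12$ by \cite{BJ}. So $A_\Delta(G)/S_L(G)\geq\frac{23}{48}$.
\end{proof}

The same family gives an example without boundary. For a sequence $c=(c_1,\dots,c_{10})$, with $c_0=0$, write $L(c)=\pi^*L-\sum c_jE_j$. Let $L_\epsilon=L(c^\epsilon)$, where $c^\epsilon_j=\epsilon j(21-j)$.

\begin{prop}\label{prop:smooth}
For small rational $\epsilon>0$, the class $L_\epsilon$ is ample on $\widetilde Y$ for all $z\in U$. The threshold of $(\widetilde Y,L_\epsilon)$ takes the same value at all non-torsion $z$, and is smaller on $\mathcal Z$.
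\end{prop}

\begin{proof}
If $c_j=\min\{j,i\}$ with $1\leq i\leq10$, then $L(c)=\widetilde C+\sum(j-c_j)E_j+\pi^*\mathcal O(2,1)$. This class meets $\widetilde C$ and every $E_j$ nonnegatively, so it is nef. Taking convex combinations of these classes and $\pi^*L$, we see that $L(c)$ is nef whenever $c$ is concave and nondecreasing with $c_1\leq1$. For $\epsilon<\frac1{20}$, Nakai's criterion then shows that $L_\epsilon$ is ample.

For $\tau\leq90\epsilon$, the positive part of $L_\epsilon-\tau E_{10}$ is $L(c')$, where $c'$ is the least concave majorant of $(0,c^\epsilon_1,\dots,c^\epsilon_9,c^\epsilon_{10}+\tau)$. This does not depend on $z$. For $\tau\geq90\epsilon$, put $\tau'=\tau+110\epsilon$. Then
\[
L_\epsilon-\tau E_{10}=g^*(f^*L-\tau'E)+\sum_{j\leq9}\Big(\frac{j\tau'}{10}-c^\epsilon_j\Big)E_j ,
\]
and the last sum is effective and $g$-exceptional. Hence $S_{L_\epsilon}(E_{10})$ has the same value $S_\epsilon$ at all non-torsion $z$. By Lemma \ref{lem:jump} it is larger on $\mathcal Z$. Moreover $S_\epsilon\to S_*$ as $\epsilon\to0$.

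It remains to prove that $S_{L_\epsilon}(G)\leq S_\epsilon A_{\widetilde Y}(G)$ for all $G$, when $z$ is not torsion and $\epsilon$ is small independently of $z$.

Suppose that the centre of $G$ lies in $E_{10}$. The numbers $S(E_{10};q)$ take three values, independent of $z$: at a general point, at $E_{10}\cap\widetilde C$ and at $E_{10}\cap E_9$. As $\epsilon\to0$ they tend to
\[
S_0,\qquad S_1,\qquad S_0+\frac9{10}\cdot\frac2{24}\int\tau\,(P(\tau)\cdot E)\,d\tau=S_0+\frac9{10}S_* .
\]
All three limits are less than $S_*$. So \eqref{eq:AZ} gives the required bound.

Otherwise $\ord_GE_{10}=0$. Since $\sum E_j$ has simple normal crossings, \eqref{eq:crepant} gives $A_\Delta(G)\leq\frac{21}{12}A_{\widetilde Y}(G)$. By Proposition \ref{prop:log},
\[
S_{L_\epsilon}(G)\leq\frac{24}{L_\epsilon^2}S_L(G)\leq\frac{24}{L_\epsilon^2}\cdot\frac{12}{22}S_*A_\Delta(G)\leq\frac{24}{L_\epsilon^2}\cdot\frac{21}{22}S_*A_{\widetilde Y}(G).
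\]
For small $\epsilon$ this is less than $S_\epsilon A_{\widetilde Y}(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For (1), use the family $(Y,\Delta_z,L)$, with a fixed metric $\omega_0$ and the measures $\nu_z=|s_{C_z}|^{-7/4}|s_{B_z}|^{-1/12}\omega_0^2$. For (2), use the family $\widetilde Y_z$, polarized by an integral multiple of $L_\epsilon$. After shrinking $U$, choose a smooth trivialization of this family and a smooth family of reference metrics $\omega_z$, and put $\nu_z=\omega_z^2$. Normalizing $\nu_z$ only adds a constant to $\MM_t$.

In both cases let $\bar\delta$ be the threshold at non-torsion points. For $N\in\mathbb N$, let $U_N$ be the set of $z\in U$ such that
\[
\Ent(\MA(\varphi)|\nu_z)\geq\bar\delta\,(I-J)(\varphi)-\varrho\big((I-J)(\varphi)\big)-N
\]
for all K\"ahler potentials $\varphi$.

A smooth function that is a K\"ahler potential at $z_0$ remains one for $z$ near $z_0$, and both sides of the inequality are continuous in $z$. In case (1) this uses the $L^1$-continuity of $\log|s_{C_z}|$ and $\log|s_{B_z}|$. So $U_N$ is closed.

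If $z\in U_N$, then $\MM_t$ is bounded below for every $t<\bar\delta$, because $\varrho$ is sublinear. By Lemma \ref{lem:dual}(2), whose proof does not use the Fano condition, and by \eqref{eq:delta}, the threshold at $z$ is at least $\bar\delta$. By Propositions \ref{prop:log} and \ref{prop:smooth}, $U_N$ is therefore disjoint from the dense set $\mathcal Z$. So $U_N$ is nowhere dense.

The torsion points are countable. By Baire's theorem there is a non-torsion $z\in U$ that lies in no $U_N$. For this $z$ we have $\delta=\bar\delta$, and $\MM_\delta+\varrho(I-J)$ is unbounded below. Since $\varrho\geq0$ and $\MM_\delta\geq-K(\delta)$, it follows that $K(\delta)=\infty$.
\end{proof}

\end{document}
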